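\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\EZ}{\mathrm{EZ}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{On the cobar construction of an $E_n$-bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cobar construction, DG-bialgebra, Barratt--Eccles operad, surjection operad}

\begin{abstract}
We show that, for every $n$ and over any commutative ring, the cobar construction is an equivalence between the homotopy theories of conilpotent $E_n$-bialgebras and augmented $E_{n+1}$-algebras. On the way we prove Fresse's conjecture that an $E_{n+1}$-algebra is equivalent, with all its operations, to the cobar construction of its bar construction.
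\end{abstract}

\maketitle

\section{Introduction}

The cobar construction $\Omega C$ turns a DG-coalgebra into a DG-algebra, and multiplicative structure on $C$ makes this algebra more commutative. How much commutativity is gained, and can the structure of $C$ be recovered from $\Omega C$?

Adams \cite{Adams} found that, mod 2, the product of a DG-bialgebra $C$ yields a $\smile_1$-product on $\Omega C$. Kadeishvili \cite{Kad} extended it to a homotopy G-algebra structure in the sense of \cite{GV}, and Young \cite{Young} supplied the signs. Such a structure is an action of the second term of the filtration $\chi_1\subset\chi_2\subset\dots\subset\chi_\infty=\chi$ of the surjection operad. The Barratt--Eccles operad has a similar filtration $\E_1\subset\E_2\subset\dots\subset\E_\infty=\E$, and there are quasi-isomorphisms $\TR:\E_n\to\chi_n$. Both operads are models for the little $n$-cubes \cite{BF,MS}. An \emph{$\E_n$-bialgebra} is an $\E_n$-algebra in the category of DG-coalgebras. For $n=1$ it is an ordinary DG-bialgebra.

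Two generalizations are due to Fresse. The first is that the bar construction $BA$ of a $\chi_{n+1}$-algebra is an $\E_n$-bialgebra; see \cite{F1} for formulas mod 2, and also \cite{F2} and the introduction of \cite{Young}. The second, reported in \cite{Young} as unpublished work, is that the cobar construction of an $\E_n$-bialgebra is an $\E_{n+1}$-algebra. Young records Fresse's conjecture that $\Omega BA$ and $A$ are then equivalent as $\E_{n+1}$-algebras. He proves it for $n=1$, by comparing $\Omega$ with the strict left adjoint of $B$, and leaves the cases $n\ge2$ open.

In this note we prove the conjecture for all $n$, and we show that the bialgebra can be recovered as well. A \emph{weak equivalence} of algebras is a quasi-isomorphism. A map $f$ of conilpotent coalgebras or bialgebras is a \emph{weak equivalence} if $\Omega f$ is a quasi-isomorphism.

\begin{theorem}
Let the ground ring be any commutative ring, and let $1\le n\le\infty$.
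\begin{enumerate}
\item The cobar construction of an $\E_n$-bialgebra is naturally an augmented $\E_{n+1}$-algebra. For $n=1$ the operations are those of Kadeishvili.
\item For every augmented $\chi_{n+1}$-algebra $A$ there are natural quasi-isomorphisms of $\E_{n+1}$-algebras $A\leftarrow UA\to\Omega BA$.
\item The functor
$$
\Omega:\{\text{conilpotent }\E_n\text{-bialgebras}\}\to\{\text{augmented }\E_{n+1}\text{-algebras}\}
$$
has an inverse up to natural zigzags of weak equivalences. Hence it induces an equivalence of the homotopy categories, and of the $\infty$-categories obtained by inverting the weak equivalences.
\end{enumerate}
\end{theorem}

No connectivity, finiteness or flatness is assumed. The new statements are (2) and (3) for $n\ge2$. We construct the operations on both $BA$ and $\Omega C$, since we need them over any ring and with precise estimates. We have not seen Fresse's unpublished cobar operations; Remark \ref{rem:any} says which property of ours is used in (2).

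There are related dualities for homotopy coherent structures. Lurie \cite[\S5.2]{Lurie} constructs bar--cobar adjunctions for $E_n$-algebras, and these become equivalences under positivity or connectivity hypotheses; see \cite{Mat} and \cite[Proposition 4.3]{Wang}. Ginot and Yalin \cite{GY} embed pointed conilpotent homotopy bialgebras in $E_2$-algebras. The theorem above concerns strict bialgebras and the classical complexes $B$ and $\Omega$.

Our main tool is Berger's decomposition of $E_n$-operads into contractible cells \cite{Berger}, used as a system of acyclic carriers as in \cite{F3}. The point is that the bar operations raise the complexity of a pair of inputs by at most one, while the cobar operations use one unit of complexity less than they are given. The composite $\Omega B$ therefore respects the cells.

\section{Notation and preliminaries}

We work over a commutative ring $k$. Complexes are $\mathbb Z$-graded, differentials have degree $-1$, signs follow the Koszul rule, and $\partial f=df-(-1)^{|f|}fd$. We put $\infty+1=\infty$. Algebras are augmented, and $\bar A$ is the augmentation ideal. For a coaugmented coalgebra $C$ we write $\bar C=\ker\epsilon$, and $\bar\Delta^m:\bar C\to\bar C^{\otimes m}$ for the iterated reduced coproduct. Such a coalgebra is \emph{conilpotent} if every element of $\bar C$ is killed by some $\bar\Delta^m$. A bialgebra is augmented by its counit and coaugmented by its unit.

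\subsection{Cobar and bar constructions}

We have $BA=\bigoplus_{l\ge0}(s\bar A)^{\otimes l}$ and $\Omega C=\bigoplus_{m\ge0}(s^{-1}\bar C)^{\otimes m}$, with the usual differentials. The augmentation ideal of $\Omega C$ is $\bar\Omega C$.

For maps from a DG-coalgebra $Z$ to $A$ put $f*g=\mu(f\otimes g)\Delta$. The same notation is used when $f$ is defined on a right $Z$-comodule. A \emph{twisting cochain} is a map $\tau:Z\to\bar A$ of degree $-1$ with $\partial\tau+\tau*\tau=0$, vanishing on the coaugmentation if $Z$ has one. The universal example is $\pi:BA\to\bar A$. When the sum $\hat\tau=\sum_l(s\tau)^{\otimes l}\Delta^l$ is finite on each element, it is the unique DG-coalgebra map $Z\to BA$ with $\pi\hat\tau=\tau$.

\begin{lemma}\label{lem:j}
The map $j:\bar A\to\bar\Omega BA$, $j(a)=[[a]]$, is a quasi-isomorphism. Hence so is the counit $\Omega BA\to A$, which is left inverse to it.
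\end{lemma}

\begin{proof}
Filter by the number $l$ of factors $\bar A$. The $l$-th quotient is $\bar A^{\otimes l}\otimes J_l$, where $J_l$ is spanned by the ways of cutting a row of $l$ letters into bar words, and its differential adds a cut. For $l\ge2$ the complex $J_l$ is, up to a shift, a tensor product of $l-1$ contractible complexes.
\end{proof}

\begin{lemma}\label{lem:pert}
Suppose that a complex has differential $d=d_0+\delta$, that $d_0h+hd_0=\id$, and that $\delta h+h\delta$ is locally nilpotent. Then the complex is acyclic.
\end{lemma}

\begin{proof}
The null-homotopic map $dh+hd=\id+(\delta h+h\delta)$ is invertible.
\end{proof}

\subsection{Operadic description}\label{sec:op}

We recall the facts we need from \cite[\S\S1--2]{BF}, whose signs we use. Let $I$ be a finite set of letters.

The complex $\E(I)$ consists of the normalized chains on the simplicial set whose $d$-simplices are the sequences $w=(w_0,\dots,w_d)$ of linear orders on $I$. The composite $w\circ_iw'$ is a signed sum of simplices with vertices $w_a\circ_iw'_b$, where $(a,b)$ runs along a monotone lattice path starting at $(0,0)$. Substituting the unit, which generates $\E(\emptyset)=k$, for the letters outside $J\subset I$ gives the restriction $w|_J$. The Alexander--Whitney diagonal makes $\E$ an operad in DG-coalgebras, so tensor products of $\E$-algebras are $\E$-algebras.

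The complex $\chi(I)$ is spanned by the words in which every letter of $I$ occurs, a word with two equal adjacent letters being zero. The degree is the length minus $|I|$, and the differential deletes one letter. The composite $u\circ_iv$ is a signed sum of words. Each is obtained by cutting $v$ into consecutive pieces, every piece starting at the last letter of the previous one, and substituting the pieces for the occurrences of $i$.

Substituting the unit for $x$ gives the chain map $r_x$, which deletes $x$ if it occurs once and is zero otherwise. Putting $x$ in front of a word gives a map $s_x:\chi(I)\to\chi(I)$ and a chain map $\iota_x:\chi(I\setminus x)\to\chi(I)$. As in \cite{MS}, one has
\begin{equation}\label{eq:contr}
ds_x+s_xd=\id-\iota_xr_x,\qquad r_xs_x=0,\qquad r_x\iota_x=\id,
\end{equation}
and $r_y$ commutes with $s_x$ and $\iota_x$ for $y\ne x$.

The table reduction $\TR:\E\to\chi$ is a map of operads. The element $\TR(w)$ is a sum of words made of $d+1$ rows. Row $t$ lists the first few letters of $w_t$ that are not yet finished, and all of them except the last are then declared finished. The final row lists all the remaining letters.

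Finally, the normalized chains $N(\Delta^m)$ form a $\chi$-coalgebra, naturally in $[m]$. A word $(u_1,\dots,u_q)\in\chi(r)$ sends the top simplex $e_m$ to a signed sum of tensors $\sigma_1\otimes\dots\otimes\sigma_r$, indexed by the cuts $0=m_0\le\dots\le m_q=m$. Here $\sigma_i$ is the concatenation of the intervals $[m_{t-1},m_t]$ with $u_t=i$. The word $(1,2)$ acts as the Alexander--Whitney diagonal.

\subsection{Cells}

A \emph{label} of a pair $\{x,y\}$ is a couple $(\mu,o)$ consisting of a \emph{weight} $\mu\ge1$ and a \emph{leading letter} $o\in\{x,y\}$. We write $(\mu,o)\le(\mu',o')$ if $\mu<\mu'$ or the labels are equal. A \emph{cell} $\kappa$ on $I$ gives a label to every pair, in such a way that the leading letters define a linear order on $I$. Cells are compared pair by pair.

Words and simplices determine cells, denoted by $\lambda$. For a word $u$, the weight of $\lambda_{xy}(u)$ is the number of changes of letter in the subword of $x$'s and $y$'s, and the leading letter is the one occurring first. For a simplex $w$, the weight of $\lambda_{xy}(w)$ is one plus the number of times the order of $x,y$ is reversed along $w_0,\dots,w_d$, and the leading letter is the earlier one in $w_0$. The suboperads $\E_n$ and $\chi_n$ are spanned by the elements all of whose weights are at most $n$. The subcomplexes $\E_\kappa$ and $\chi_\kappa$ are spanned by the elements with $\lambda\le\kappa$.

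Given a cell $\kappa$ on $\{1,\dots,r\}$ and cells $\kappa_i$ on disjoint sets $I_i$, the composite $\kappa(\kappa_1,\dots,\kappa_r)$ labels a pair inside $I_i$ as $\kappa_i$ does. It labels a pair from $I_i\times I_{i'}$ as $\kappa$ labels $\{i,i'\}$. The following rules will be used throughout.
\begin{itemize}
\item[(L1)] Passing to a face or a subword does not increase labels.
\item[(L2)] In $\E$ and in $\chi$, the cell of each term of a composite is at most the composite of the cells.
\item[(L3)] A bound $\lambda_{xy}\le(\mu,x)$ is preserved by putting $x$ in front of a word, and by putting an order in which $x$ precedes $y$ in front of a simplex.
\item[(L4)] Each word $u$ in $\TR(w)$ satisfies $\lambda(u)\le\lambda(w)$.
\end{itemize}
The first three follow at once from the definitions. For (L4), observe that until one of $x,y$ is finished, only the one that is earlier in $w_t$ can occur in row $t$. After that only the other letter occurs.

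\begin{lemma}\label{lem:cells}
The complexes $\E_\kappa$ and $\chi_\kappa$ have homology $k$, concentrated in degree $0$ and generated by the linear order of $\kappa$.
\end{lemma}

\begin{proof}
By (L3), putting this order in front of a simplex contracts $\E_\kappa$. If $x$ is the first letter of the order, then by (L3) and \eqref{eq:contr} the homotopy $s_x$ retracts $\chi_\kappa$ onto $\iota_x\chi_{\kappa|I\setminus x}$. We conclude by induction on $|I|$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $Y,Y'$ be complexes with bases, and assign to each basis element a cell on $I$ with weights at most $n$. Suppose that for every such cell $\kappa$ the spans $Y_\kappa,Y'_\kappa$ of the elements with cell at most $\kappa$ are subcomplexes. If a chain map $Y\to Y'$ restricts to quasi-isomorphisms $Y_\kappa\to Y'_\kappa$, then it is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For a finite downward closed set $\mathcal U$ of cells, let $Y_{\mathcal U}$ be the span of the elements with cell in $\mathcal U$. If $\kappa$ is maximal in $\mathcal U$, then $Y_{\mathcal U}/Y_{\mathcal U\setminus\kappa}=Y_\kappa/Y_{<\kappa}$. By induction on $|\mathcal U|$ and the five lemma, $Y_{\mathcal U}\to Y'_{\mathcal U}$ is a quasi-isomorphism. Now take the union over $\mathcal U$.
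\end{proof}

In particular we recover the fact that $\TR:\E_n(r)\to\chi_n(r)$ is a quasi-isomorphism. Both sides are bounded below complexes of free $k[\Sigma_r]$-modules, so it is an equivariant homotopy equivalence.

\section{Products in the bar construction}

Let $A$ be a $\chi$-algebra. We construct the operations on $BA$ together with operations on the acyclic bar construction $P=A\otimes BA$, because the latter have a simple characterization. Characterizing operations by means of a contraction is a method developed systematically in \cite{BM}.

\subsection{The recursion}

The complex $P$ is a right DG-comodule over $BA$. Its differential contains the twisting term $a\otimes[y_1|y_2|\cdots]\mapsto\pm ay_1\otimes[y_2|\cdots]$, with the sign for which $p=\id\otimes\epsilon:P\to A$ satisfies $\partial p=p*\pi$. Put
$$
Z_r=\E(r)\otimes(BA)^{\otimes r},\qquad Q_r=\E(r)\otimes P^{\otimes r}.
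$$
Then $Q_r$ is a right DG-comodule over the DG-coalgebra $Z_r$. The map $c\mapsto1\otimes c$ embeds $Z_r$ in $Q_r$ as a graded comodule, though not as a subcomplex.

Take for $A$ the free $\chi$-algebra on a set $I$ of \emph{variables}, which are cycles of degree $0$. A \emph{state} is a tensor
$$
\xi=w\otimes(a_1\otimes c_1)\otimes\dots\otimes(a_r\otimes c_r)
$$
in which $w$ is a nondegenerate simplex, each $a_i$ is $1$ or a variable, each $c_i$ is a bar word of variables, and every variable is used once. The variables among the $a_i$ are called \emph{marks}. The unmarked states lie in $Z_r$. The \emph{leading mark} of a marked state is the mark whose index comes last in $w_0$. The \emph{size} of $\xi$ is $|w|$, plus the number of marks, plus twice the number of other variables.

A \emph{natural operation} $T:Q_r\to A$ is a map given, for every $A$, by substitution in fixed elements $T(\xi)\in\chi(I)$. These are subject only to the condition
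\begin{equation}\label{eq:unit}
r_aT(\xi)=T(\xi|_{a=1})\quad\text{for every mark }a.
\end{equation}
Natural operations on $Z_r$ are defined likewise. Identities between natural operations can be checked on states.

\begin{proposition}\label{prop:T}
For each $r\ge0$ there is a unique pair of natural operations $T:Q_r\to A$ and $\tau:Z_r\to A$, of degrees $0$ and $-1$, such that
\begin{enumerate}
\item[(i)] $\partial T=T*\tau$;
\item[(ii)] $T=\epsilon$ on $Z_r$;
\item[(iii)] for a marked state $\xi$, every word in $T(\xi)$ begins with the leading mark.
\end{enumerate}
The operation $\tau$ is a twisting cochain and vanishes on states without variables.
\end{proposition}

\begin{proof}
Put $z(\xi)=T(d\xi)+(T*\tau)(\xi)$, so that (i) reads $dT(\xi)=z(\xi)$. On an unmarked state $\eta$, conditions (i) and (ii) give
\begin{equation}\label{eq:tau}
\tau(\eta)=-T(d\eta),
\end{equation}
where $d$ is the differential of $Q_r$. This is zero if $\eta$ has no variables. If $\xi$ has leading mark $x$, then $s_xT(\xi)=0$ by (iii). So \eqref{eq:contr} and \eqref{eq:unit} give
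\begin{equation}\label{eq:T}
T(\xi)=s_xz(\xi)+\iota_xT(\xi|_{x=1}).
\end{equation}
The right sides of \eqref{eq:tau} and \eqref{eq:T} are determined by the values on states of smaller size. This proves uniqueness.

For existence, define $T$ and $\tau$ by (ii), \eqref{eq:tau} and \eqref{eq:T}, by induction on the size. Then (iii) holds, and (i) holds on unmarked states. Let $\xi$ be marked, and assume (i) and \eqref{eq:unit} for smaller sizes.

By induction $r_az(\xi)=z(\xi|_{a=1})$ for every mark $a$. This gives \eqref{eq:unit} for $\xi$. Indeed, for $a=x$ we use $r_xs_x=0$ and $r_x\iota_x=\id$. For $a\ne x$ we use that $r_a$ commutes with $s_x$ and $\iota_x$, and that $x$ is still the leading mark of $\xi|_{a=1}$.

Next put $\Theta=\partial T-T*\tau$ and $\Psi=\partial\tau+\tau*\tau$, giving the value zero to everything not yet defined, including $T(\xi)$. Formally,
\begin{equation}\label{eq:formal}
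\partial\Theta=-\Theta*\tau-T*\Psi .
\end{equation}
We know that $\Theta=0$ on states smaller than $\xi$. On an unmarked state $\eta$ we have $(T*\Psi)(\eta)=\Psi(\eta)$, so \eqref{eq:formal} shows that $\Psi=0$ on unmarked states smaller than $\xi$. In the coaction on $\xi$ all marks stay in the first factor, and $\tau$ kills a second factor without variables. Hence the right side of \eqref{eq:formal} vanishes on $\xi$. The left side is $-dz(\xi)$, so $z(\xi)$ is a cycle. For the value defined by \eqref{eq:T} we obtain
$$
dT(\xi)=z(\xi)-\iota_xr_xz(\xi)+\iota_xz(\xi|_{x=1})=z(\xi).
$$
This completes the induction, and it also shows that $\Psi=0$.
\end{proof}

\subsection{The bialgebra structure}

Define $w(c_1,\dots,c_r)=\hat\tau(w\otimes c_1\otimes\dots\otimes c_r)$. The sum $\hat\tau$ is finite, since each of its factors needs a letter.

\begin{proposition}\label{prop:bar}
These operations make $BA$ an $\E$-bialgebra. For an unmarked state $\eta$ with simplex $w$, the words in $\tau(\eta)$ satisfy the following bounds:
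\begin{enumerate}
\item[(a)] $\lambda_{xy}\le(1,x)$ if $x$ precedes $y$ in the same bar word;
\item[(b)] $\lambda_{xy}\le(\mu+1,x)$ if $x$ is in $c_i$, $y$ is in $c_{i'}$, and $\lambda_{ii'}(w)=(\mu,i)$.
\end{enumerate}
Consequently the bar construction of a $\chi_{n+1}$-algebra is a conilpotent $\E_n$-bialgebra.
\end{proposition}

\begin{proof}
The maps $\hat\tau$ are maps of DG-coalgebras. They are equivariant by uniqueness. The identity acts as the identity, since $(p,\pi)$ satisfies (i)--(iii) for $r=1$.

Let $\Phi:Q_r\to P$ be the coaction followed by $T\otimes\hat\tau$. It is a map of comodules over $\hat\tau$. It is a chain map by (i), and it restricts to $\hat\tau$ on $Z_r$ by (ii). On $\E(r)\otimes\E(r')\otimes P^{\otimes(r+r'-1)}$, with $r'\ge0$, consider the two operations
$$
T(w\circ_iw';\dots)\qquad\text{and}\qquad T(w;\dots,\Phi(w';\dots),\dots).
$$
Pair them with $\tau(w\circ_iw';\dots)$ and $\tau(w;\dots,\hat\tau(w';\dots),\dots)$ respectively. Both pairs satisfy (i) and (ii).

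We check (iii), with the leading mark defined by the order $w_0\circ_iw'_0$. For the first operation, every simplex of $w\circ_iw'$ starts with this order. For the second, suppose first that the inner inputs have no marks. Then $\Phi(w';\dots)$ is unmarked. Otherwise its $A$-component is a combination of words beginning with the leading mark of the inner inputs, because a front face of $w'$ starts with $w'_0$. In both cases (iii) for the outer $T$ gives the assertion. The uniqueness argument of Proposition \ref{prop:T} applies verbatim with $\E(r)\otimes\E(r')$ in place of $\E(r)$. So the two pairs coincide, and $BA$ is an $\E$-bialgebra.

We prove the bounds together with bounds for $T(\xi)$, by induction on the size. For $x$ preceding $y$ in the same factor $a_i\otimes c_i$, the bound is $(1,x)$. For $x$ in the factor $i$ and $y$ in the factor $i'$, where $\lambda_{ii'}(w)=(\mu,i)$, the bound is
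$$
(\mu,y)\ \text{ if $y$ is a mark},\qquad(\mu+1,x)\ \text{ otherwise}.
$$
These bounds do not increase when a variable becomes a mark. They do not increase on passing to a face of $w$ either. Indeed, if the face has label $(\mu',i')$, then $\mu'<\mu$ and the new bound is at most $(\mu,y)$. Using (L2) for the terms in which two letters are multiplied, we see that $T(d\xi)$ satisfies the bounds. By \eqref{eq:tau} this settles the case of $\tau$.

Consider a term $T(\xi')\tau(\xi'')$ of $(T*\tau)(\xi)$. Pairs inside $\xi'$ or inside $\xi''$ are covered by induction. A separated pair has weight $1$, and its leading letter lies in $\xi'$. This respects any bound of weight at least $2$. It also respects a bound of weight $1$, whose leading letter is either a mark or the earlier letter of one factor. So $z(\xi)$ satisfies the bounds.

Finally, let $x$ be the leading mark. Every bound for a pair containing $x$ has leading letter $x$, since the factors later in $w_0$ have no marks. By (L3), the element \eqref{eq:T} satisfies the bounds.

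For $w\in\E_n$ all values of $\tau$ therefore lie in $\chi_{n+1}$. The identities we have proved are identities in $\chi$, so they hold in every $\chi_{n+1}$-algebra.
\end{proof}

\begin{remark}
Most terms of $z(\xi)$ begin with $x$ and are killed by $s_x$. The only possible exceptions are the terms where $w_0$ is omitted and those where the first letter of an unmarked factor becomes a mark. Unwinding \eqref{eq:T} mod 2 thus gives the admissible surjections of \cite{F1}, with every permutation read backwards. We chose this direction so that for $n=1$ the product is given by the braces $(1,2,1,3,\dots,1)$, as in \cite{GV,Kad,Young}.
\end{remark}

\section{$\E_{n+1}$-algebra structure on the cobar construction of a bialgebra}

First let $C$ be an $\E$-bialgebra. The tensor powers $C^{\otimes m}$ form a cosimplicial $\E$-algebra. The inner cofaces apply $\Delta$, the outer cofaces insert $1$, and the codegeneracies apply $\epsilon$. A cosimplicial map $x:N(\Delta^\bullet)\to C^{\otimes\bullet}$ of graded modules amounts to a sequence of elements $x(e_m)\in\bar C^{\otimes m}$. Under the cup product, the maps for which almost all $x(e_m)$ vanish form a DG-algebra. We identify it with $\Omega C$ by sending $[c]$ to the map $e_1\mapsto(-1)^{|c|-1}c$. The value of $[c_1|\dots|c_p]$ on a face $(v_0<\dots<v_p)$ of $\Delta^m$ is then
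\begin{equation}\label{eq:face}
\pm\,1^{\otimes v_0}\otimes\Delta^{v_1-v_0}c_1\otimes\dots\otimes\Delta^{v_p-v_{p-1}}c_p\otimes1^{\otimes(m-v_p)} .
\end{equation}

Maps from a $\chi$-coalgebra to an $\E$-algebra form an algebra over the aritywise tensor product $\E\otimes\chi$ (compare \cite{HS}). Restrict this structure along the operad map $(\id\otimes\TR)\Delta:\E\to\E\otimes\chi$. We obtain the operations
\begin{equation}\label{eq:cobar}
w(x_1,\dots,x_r)=\sum_{t=0}^d\pm\,(w_0,\dots,w_t)\circ(x_1\otimes\dots\otimes x_r)\circ\TR(w_t,\dots,w_d).
\end{equation}
If $x_i$ has length $m_i\ge1$, then the $t$-th summand has length $\sum m_i-(d-t)$, and it vanishes unless this length is positive. So $\bar\Omega C$ is closed under these operations. Adjoining the unit makes $\Omega C$ an augmented $\E$-algebra, whose product is concatenation.

Let us see which operations of $C$ really occur. A term of \eqref{eq:cobar} involves an index $t$, a word $u$ from $\TR(w_t,\dots,w_d)$, and faces $\sigma_1,\dots,\sigma_r$ of $\Delta^m$ cut out by $u$. Call $i$ \emph{active} at the position $q\in\{1,\dots,m\}$ if $\min\sigma_i<q\le\max\sigma_i$. By \eqref{eq:face}, an inactive index contributes $1$ to that position. So the $q$-th entry of the result is obtained by applying $w^{(q)}|_J$ to the entries of the active indices. Here $J$ is the set of these indices, and $w^{(q)}$ is a face of $(w_0,\dots,w_t)$ given by the iterated diagonal.

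\begin{lemma}\label{lem:active}
Let $\lambda_{ii'}(w)=(\mu,i)$. If $\mu=1$, then all positions where $i$ is active precede all those where $i'$ is active. If $i$ and $i'$ are both active at $q$, then $\lambda_{ii'}(w^{(q)})\le(\mu-1,i)$.
\end{lemma}

\begin{proof}
Suppose that $(w_t,\dots,w_d)$ never reverses the pair. By (L4), all occurrences in $u$ of the index that is earlier in $w_t$ precede all occurrences of the other. The same then holds for their active positions, which proves the first statement.

If both indices are active at $q$, then $(w_t,\dots,w_d)$ must therefore reverse the pair. So $(w_0,\dots,w_t)$ has label at most $(\mu-1,i)$, and (L1) applies.
\end{proof}

Thus for $w\in\E_{n+1}$ every simplex $w^{(q)}|_J$ lies in $\E_n$, and \eqref{eq:cobar} makes sense for any $\E_n$-bialgebra. To check the axioms we use free objects. For a coaugmented DG-coalgebra $D$ let
$$
F_nD=k\oplus\bigoplus_{r\ge1}\E_n(r)\otimes_{\Sigma_r}\bar D^{\otimes r}
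$$
be the free $\E_n$-algebra on $\bar D$. Give it the unique coproduct which is a map of $\E_n$-algebras and extends that of $D$. Then $F_n$ is left adjoint to the forgetful functor from $\E_n$-bialgebras to coaugmented coalgebras.

\begin{proposition}\label{prop:cobar}
For every $\E_n$-bialgebra $C$, formula \eqref{eq:cobar} makes $\Omega C$ an augmented $\E_{n+1}$-algebra, naturally in $C$. For $n=1$ the action of $w$ depends only on $\TR(w)$, and the braces are those of \cite{Kad}.
\end{proposition}

\begin{proof}
The inclusion $F_nC\subset F_\infty C$ splits as a map of graded modules, and the formula commutes with maps of $\E_n$-bialgebras. So $\Omega F_nC$ is an $\E_{n+1}$-subalgebra of $\Omega F_\infty C$. The axioms pass to $\Omega C$ along the surjection $\Omega F_nC\to\Omega C$.

Let $n=1$. Since $\E_1$ is concentrated in degree $0$, only $t=0$ contributes. If two indices are active together, they have weight at least $2$ in $u$, so by (L4) they have the same label in $u$ as in $w$. Hence the entries at each position are multiplied in the order of first occurrence in $u$, and the action depends only on $\TR(w)$.

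The word $(1,2,1,3,\dots,1,l+1,1)$ acts on $([a_1|\dots|a_m],y_1,\dots,y_l)$ as follows. It chooses $i_1<\dots<i_l$ in all possible ways, and replaces $a=a_{i_\nu}$ by $\pm\,a^{(1)}b_1|\dots|a^{(p)}b_p$, where $y_\nu=[b_1|\dots|b_p]$. This is Kadeishvili's formula for $E_{1,l}$.
\end{proof}

This proves part (1) of the Theorem. For example, \eqref{eq:cobar} gives $[a]\smile_{i+1}[b]=\pm[a\smile_ib]$ for $i<n$, which for $i=0$ is the formula of Adams.

\section{The cobar construction of the bar construction}

\subsection{Cells in $\Omega B$}

Let $M(I)$ be the multilinear part of $\bar\Omega BA$, where $A$ is the free $\chi_{n+1}$-algebra on a set $I$ of variables. Its elements define natural maps $\bar A^{\otimes I}\to\bar\Omega BA$ for all $\chi_{n+1}$-algebras. A basis element $b$ of $M(I)$ is a sequence of words $u_1,\dots,u_l$ on disjoint sets covering $I$, cut into bar words. Let $\lambda(b)$ be the cell of the concatenation $u_1\cdots u_l$. For a cell $\kappa$ with weights at most $n+1$, let $M_\kappa$ be spanned by the $b$ with $\lambda(b)\le\kappa$.

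\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] $M_\kappa$ is a subcomplex, and the counit $M_\kappa\to\chi_\kappa$ is a quasi-isomorphism.
\item[(b)] If words are substituted for the variables of $b$, the cell of each resulting term is at most the composite of the cells.
\item[(c)] For a simplex $w$ of $\E_{n+1}(r)$ and basis elements $b_i\in M(I_i)$, each term of $w(b_1,\dots,b_r)$ has cell at most $\lambda(w)(\lambda(b_1),\dots,\lambda(b_r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $b$ deletes a letter, joins two adjacent words, or adds a cut. The last two do not change the concatenation, so $M_\kappa$ is a subcomplex by (L1). Since $\lambda(b)$ does not depend on the cuts, the proof of Lemma \ref{lem:j} shows that $j:\chi_\kappa\to M_\kappa$ is a quasi-isomorphism. This gives (a). Part (b) follows from (L2).

For (c), consider two variables $x,y$. If they lie in the same word of $b_i$, that word is substituted into one word of the result, and (L2) applies.

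Suppose that they lie in different words of $b_i$, with $x$ earlier. The coproducts in \eqref{eq:face} and in $\hat\tau$ preserve the order of these words. If the two words enter the same factor $\tau$, Proposition \ref{prop:bar}(a) applies. In all cases the label in the result is $(1,x)$.

Finally let $x\in I_i$ and $y\in I_{i'}$, with $\lambda_{ii'}(w)=(\mu,i)$. We must bound their label by $(\mu,x)$. If they end up in different words, the weight is $1$. This suffices for $\mu\ge2$, and for $\mu=1$ Lemma \ref{lem:active} shows that $x$ comes first. If they end up in the same word, then $i$ and $i'$ are active at the same position $q$. The word then comes from a factor $\tau$ whose simplex is a face of $w^{(q)}|_J$. By Lemma \ref{lem:active} that simplex has label at most $(\mu-1,i)$. Proposition \ref{prop:bar}(b) now gives the bound $(\mu,x)$.
\end{proof}

\subsection{A resolution}

We use the operadic bar--cobar resolution $UA$ of an $\E_{n+1}$-algebra $A$; see \cite[\S2]{GJ} and \cite[\S4]{F4}. Consider rooted trees $t$ whose vertices have at least two inputs and are decorated by nondegenerate simplices $w_v$ of $\E_{n+1}$. The degree of $t$ is $\sum_v(|w_v|+1)$, and the trivial tree is allowed. Let $V$ be spanned by the expressions $t(a_1,\dots,a_r)$, multilinear and equivariant in $a_i\in\bar A$. As a graded algebra, $UA$ is the free $\E_{n+1}$-algebra on $V$. Besides the differential of $A$, the differential of a generator has four kinds of terms:
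\begin{itemize}
\item a decoration is replaced by one of its faces;
\item an inner edge is contracted and the two decorations are composed;
\item the root vertex is removed, and its decoration acts in $UA$ on the subtrees above it;
\item a vertex whose inputs are all leaves is removed, and its decoration acts in $A$.
\end{itemize}
The algebra map $UA\to A$ is the identity on $\bar A\subset V$ and kills the nontrivial trees. Let $U'A$ be the free $\chi_{n+1}$-algebra on $V$, with the differential induced by $\TR$.

\begin{lemma}\label{lem:U}
The maps $UA\to A$ and $UA\to U'A$ are quasi-isomorphisms of $\E_{n+1}$-algebras. If $A$ is a $\chi_{n+1}$-algebra, the first factors through a quasi-isomorphism of $\chi_{n+1}$-algebras $U'A\to A$.
\end{lemma}

\begin{proof}
Filter the augmentation ideal of $UA$ by the total number of vertices, counting the outer operation as a vertex if its arity is at least $2$. Apart from the internal differentials, only the removal of the root of a single generator survives in the associated graded complex. That complex is therefore the sum of $\bar A$ and the cone of an isomorphism. So the inclusion $A\to UA$, and with it $UA\to A$, is a quasi-isomorphism.

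For $UA\to U'A$, filter by the number of vertices of the generators only. On the associated graded complexes we get the maps $\TR\otimes_{\Sigma_r}V^{\otimes r}$, which are homotopy equivalences. The last statement follows from the first two.
\end{proof}

\begin{proposition}\label{prop:conj}
For $\chi_{n+1}$-algebras $A$ there is a natural quasi-isomorphism of $\E_{n+1}$-algebras $f:UA\to\Omega BA$.
\end{proposition}

\begin{proof}
For a tree $t$ with set of leaves $I$, let $\lambda(t)$ be the composite of the cells $\lambda(w_v)$. Regard $t$ as a generator of $UA$, where $A$ is the free $\chi_{n+1}$-algebra on $I$. We construct elements $f(t)\in M_{\lambda(t)}$ of degree $|t|$, compatible with relabelling, such that
$$
df(t)=f(dt).
$$
On the right, $f$ is extended by substitution and as a map of $\E_{n+1}$-algebras. The permutations of $I$ act freely on the trees, because $\lambda(t)$ orders the leaves. So it suffices to treat one tree in each orbit.

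For the trivial tree put $f(x)=[[x]]$. In general $dt$ involves only trees of smaller degree. By induction, $f(dt)$ is thus defined and is a cycle. It lies in $M_{\lambda(t)}$. For the first two kinds of terms this follows from (L1) and (L2). For the third it follows from Lemma \ref{lem:M}(c), and for the fourth from Lemma \ref{lem:M}(b) and (L4).

By Lemmas \ref{lem:cells} and \ref{lem:M}(a), the complex $M_{\lambda(t)}$ has homology only in degree $0$, where it is detected by the counit. If $|t|\ge2$, the cycle $f(dt)$ has positive degree and so is a boundary. If $|t|=1$, then $t$ has a single vertex, decorated by an order $x_1<\dots<x_r$, and
$$
f(dt)=\pm\big([[x_1]]\cdots[[x_r]]-[[x_1\cdots x_r]]\big).
$$
The counit kills this element, so it is again a boundary. In either case we choose $f(t)\in M_{\lambda(t)}$ with the required differential.

The elements $f(t)$ define a natural map of $\E_{n+1}$-algebras $f:UA\to\Omega BA$ whose restriction to $\bar A$ is $j$. It is a quasi-isomorphism by Lemmas \ref{lem:j} and \ref{lem:U}.
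\end{proof}

This proves part (2) of the Theorem.

\begin{remark}\label{rem:any}
The particular operations on $B$ and $\Omega$ entered the proof only through Lemma \ref{lem:M}(c). Hence (2) holds for any natural $\E_{n+1}$-structure on $\Omega BA$ which is given by universal formulas, extends the concatenation product, and satisfies that estimate.
\end{remark}

\section{Recovering a bialgebra from its cobar construction}

It remains to show that every conilpotent $\E_n$-bialgebra is naturally weakly equivalent to a bar construction. We treat free bialgebras first, and then resolve an arbitrary bialgebra by free ones.

\subsection{Free bialgebras}

Write $F=F_n$, and let $D$ be a conilpotent coalgebra. Then $FD$ is conilpotent too. Indeed, in $\bar\Delta^m w(d_1,\dots,d_r)$ each of the $m$ factors must receive a component of some $d_i$ lying in $\bar D$. Let $GD$ be the free $\chi_{n+1}$-algebra on $s^{-1}\bar D$, with the differential given on generators by the cobar formula. Maps $GD\to A$ correspond to twisting cochains $D\to\bar A$, and so to coalgebra maps $D\to BA$. Therefore
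\begin{equation}\label{eq:adj}
\Hom_{\chi_{n+1}\text{-alg}}(GD,A)=\Hom_{\E_n\text{-bialg}}(FD,BA).
\end{equation}
Let $\theta:FD\to BGD$ correspond to the identity of $GD$.

\begin{proposition}\label{prop:free}
The map $\theta$ is a weak equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:j} it suffices to show that the composite $g:\Omega FD\to\Omega BGD\to GD$ is a quasi-isomorphism.

Consider first the coalgebra spanned by $1$ and by primitive cycles $sx$ of degree $1$, for $x\in I$. Let $g_I:Y(I)\to\chi_{n+1}(I)$ be the multilinear part of $g$ for this coalgebra. A basis element of $Y(I)$ is a sequence $[w^1|\dots|w^m]$, where $(I_1,\dots,I_m)$ is an ordered partition of $I$ and $w^q$ is a nondegenerate simplex of $\E_n(I_q)$. Its degree is $\sum|w^q|+|I|-m$. The differential takes a face of one simplex, or splits one block in two and restricts a front and a back face of its simplex to the two parts. Up to sign, $g_I$ sends this element to the product over $q$ of the values of $\tau$ on $w^q$ and the one-letter bar words $[x]$, $x\in I_q$.

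We assign a cell to each basis element. A pair in different blocks gets weight $1$ and is led by its letter in the earlier block. A pair in $I_q$ having label $(\mu,o)$ in $w^q$ gets the label $(\mu+1,o)$. The spans $Y_\kappa$ are then subcomplexes, and $g_I(Y_\kappa)\subset\chi_\kappa$ by Proposition \ref{prop:bar}(b).

We compute the homology of $Y_\kappa$, for $\kappa$ with weights at most $n+1$. Call an ordered partition \emph{admissible} if, whenever $\kappa_{xy}=(1,x)$, the block of $x$ strictly precedes that of $y$. Exactly these partitions occur in $Y_\kappa$. For such a partition, $w^q$ ranges over the basis of $\E_{\kappa'}$, where $\kappa'$ is the restriction of $\kappa$ to $I_q$ with all weights lowered by $1$. Filter by the number of blocks and apply Lemma \ref{lem:cells}. We find that $Y_\kappa$ has the homology of the complex $\Pi(I)$ spanned by the admissible partitions, whose differential splits a block with coefficients $\pm1$.

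Let $x$ be the first letter of $\kappa$. Filter $\Pi(I)$ by the number of blocks left after deleting $x$, and fix the resulting partition $(J_1,\dots,J_q)$ of $I\setminus x$. Let $J_e$ be the first block containing a letter $y$ with $\kappa_{xy}=(1,x)$, and put $e=q+1$ if there is none. The letter $x$ can form a new block in any of the $e$ gaps before $J_e$, or it can join one of $J_1,\dots,J_{e-1}$. These elements span the chain complex of a path with $e$ vertices. Hence putting the block $\{x\}$ in front is a quasi-isomorphism $\Pi(I\setminus x)\to\Pi(I)$.

By induction on $|I|$, the homology of $Y_\kappa$ is $k$, generated by the partition into singletons in the order of $\kappa$. Up to sign, $g_I$ sends this element to the generator of $H(\chi_\kappa)$. By Lemma \ref{lem:comp}, $g_I$ is a quasi-isomorphism. Its cone $K(I)$ is an acyclic bounded below complex of free $k[\Sigma_I]$-modules, so it has an equivariant contraction $h$.

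For general $D$, the cone of $g$ on the augmentation ideals is
$$
\bigoplus_{r\ge1}K(r)\otimes_{\Sigma_r}(s^{-1}\bar D)^{\otimes r}.
$$
Its differential is $d_0+\delta$. Here $d_0$ is the tensor product differential, which is contracted by $h$. The terms of $\delta$ apply iterated reduced coproducts to the factors $\bar D$ and increase $r$. By coassociativity, the value of $(\delta h+h\delta)^N$ on an element with factors $d_1,\dots,d_r$ is built from tensors $\bar\Delta^{m_1}d_1\otimes\dots\otimes\bar\Delta^{m_r}d_r$ with $\sum m_i\ge r+N$. These vanish for large $N$. By Lemma \ref{lem:pert} the cone is acyclic.
\end{proof}

\subsection{Realization}

For a simplicial complex of modules $X$, let $|X|$ be the direct sum total complex of its normalization. This functor preserves levelwise quasi-isomorphisms. We use the classical maps $\EZ:|X|\otimes|X'|\to|X\otimes X'|$ and $\AW:|X\otimes X'|\to|X|\otimes|X'|$; see \cite{EML} and \cite[\S17]{EM}. Both are natural and associative, and $\EZ$ is symmetric. One has $\AW\circ\EZ=\id$, and $\EZ\circ\AW$ is homotopic to the identity by a homotopy made of simplicial operators. If $X,X'$ are simplicial coalgebras and realizations are given the coproduct defined by $\AW$, then $\EZ$ is a coalgebra map. It follows that realization preserves algebras over an operad, conilpotent coalgebras, and conilpotent $\E_n$-bialgebras.

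\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(a)] For a simplicial conilpotent coalgebra $X$, the map $\AW:|\Omega X|\to\Omega|X|$ is a quasi-isomorphism. Hence realization preserves levelwise weak equivalences.
\item[(b)] For a simplicial $\chi_{n+1}$-algebra $A$, the map $\EZ:B|A|\to|BA|$ is a weak equivalence of $\E_n$-bialgebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a chain map because $\AW$ is natural and associative. Write the differential of its cone as $d_0+\delta$, where $\delta$ consists of the terms applying $\bar\Delta$. In each tensor length, $\AW$ is a homotopy equivalence for $d_0$. This gives a contraction $h$ made of simplicial operators on the tensor factors. Those operators commute with $\bar\Delta$, so $\delta h+h\delta$ is locally nilpotent, as in the previous proof. Apply Lemma \ref{lem:pert}.

(b) The bar differential and the operations $\hat\tau$ are sums of maps which permute tensor factors and apply elements of $\chi_{n+1}$ to groups of them. They commute with $\EZ$, since $\EZ$ is natural, associative and symmetric. The map preserves coproducts because $\AW\circ\EZ=\id$. Finally, the square
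$$
\begin{array}{ccc}
|\bar A|&\stackrel{|j|}{\longrightarrow}&|\bar\Omega BA|\\[2pt]
{\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle\AW}\\[2pt]
\bar\Omega B|A|&\stackrel{\Omega\EZ}{\longrightarrow}&\bar\Omega|BA|
\end{array}
$$
commutes. Three of its sides are quasi-isomorphisms by Lemma \ref{lem:j} and (a), hence so is the fourth.
\end{proof}

\subsection{The equivalence}

Let $C$ be a conilpotent $\E_n$-bialgebra, and let $X_p=F^{p+1}C$ be its standard simplicial resolution by free bialgebras. Put $A_p=G(F^pC)$. By \eqref{eq:adj} and the Yoneda lemma, every bialgebra map $FD\to FD'$ induces a unique map $GD\to GD'$ commuting with $\theta$. So $A_\bullet$ is a simplicial $\chi_{n+1}$-algebra, and $\theta:X_\bullet\to BA_\bullet$ is a simplicial map. Define $LC=|A_\bullet|$.

\begin{proposition}\label{prop:L}
There are natural weak equivalences of conilpotent $\E_n$-bialgebras
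$$
C\longleftarrow|X_\bullet|\longrightarrow|BA_\bullet|\longleftarrow BLC .
$$
\end{proposition}

\begin{proof}
As an augmented simplicial coalgebra, $X_\bullet\to C$ has an extra degeneracy, given by the inclusions $D\to FD$. So $|\Omega X_\bullet|\to\Omega C$ is a homotopy equivalence, and the first map is a weak equivalence by Lemma \ref{lem:real}(a). The second is a weak equivalence by Proposition \ref{prop:free} and Lemma \ref{lem:real}(a). The third is one by Lemma \ref{lem:real}(b).
\end{proof}

\begin{proof}[Proof of part (3) of the Theorem]
Let $\TR^*$ be the restriction functor from $\chi_{n+1}$-algebras to $\E_{n+1}$-algebras. Write $\simeq$ for a natural zigzag of weak equivalences. Lemma \ref{lem:U} and Propositions \ref{prop:conj} and \ref{prop:L} give
$$
\TR^*U'\simeq\id,\qquad U'\TR^*\simeq\id,\qquad\Omega B\simeq\TR^*,\qquad BL\simeq\id .
$$
The functors $\Omega$ and $\TR^*$ preserve and reflect weak equivalences by definition. These relations then show that $U'$, $B$ and $L$ preserve them too. Therefore
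$$
\Omega\,BU'\simeq\TR^*U'\simeq\id,\qquad
BU'\,\Omega\simeq BU'\,\Omega BL\simeq BU'\,\TR^*L\simeq BL\simeq\id .
$$
So $BU'$ is the required inverse of $\Omega$.
\end{proof}

\begin{remark}
By (3), every augmented $\E_{n+1}$-algebra is quasi-isomorphic to the cobar construction of a conilpotent $\E_n$-bialgebra, which is unique up to weak equivalence. In particular, for finite $n$ the index $n+1$ in (1) cannot be raised. The generator of $H_n(\E_{n+1}(2))$ acts nontrivially on the homology of the free $\E_{n+1}$-algebra on two variables, hence on that of some $\Omega C$, whereas it acts trivially on the homology of every $\E_{n+2}$-algebra.

For $n\ge2$ we do not claim that $\Omega C$ itself carries a natural action of the smaller operad $\chi_{n+1}$, as it does for $n=1$. However, for conilpotent $C$ we have $\Omega C\simeq\Omega BLC\simeq LC$, so $\Omega C$ is naturally quasi-isomorphic to a $\chi_{n+1}$-algebra.
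\end{remark}

\end{document}
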